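\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\enorm}[1]{\big\lVert#1\big\rVert_{H^{1}_{x}\times L^{2}_{x}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Slow kink-kink collisions for the $\phi^{6}$ model]
{A short proof that slow kink-kink collisions\\ in the $\phi^{6}$ model are almost elastic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two kinks of the $\phi^{6}$ model in dimension $1+1$ that collide with low speed $v$. Moutinho proved that the change in their speed and the energy norm of the radiation are smaller than every power of $v$. We give a short proof of this theorem. Our approximate solutions are parametrized by the position of the kinks instead of time, and each order is obtained from one integral and one elliptic equation. A single linear energy estimate compares them with the exact solution, and a monotone sum of squares controls the motion after the collision. No modulation equations are needed.
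\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The $\phi^{6}$ model is the wave equation
\begin{equation}\label{nlw}
\partial_{t}^{2}\phi-\partial_{x}^{2}\phi+U'(\phi)=0,\qquad U(\phi)=\phi^{2}(1-\phi^{2})^{2},\qquad (t,x)\in\R\times\R .
\end{equation}
Its Cauchy problem is globally well posed for data of finite energy
\[
E(\phi)=\int_{\R}\frac{\phi_{t}^{2}+\phi_{x}^{2}}{2}+U(\phi)\,dx,
\]
and all solutions below have finite energy. The flow preserves $E$ and the limits of $\phi$ at $x=\pm\infty$, which belong to $\{-1,0,1\}$. The kinks are the translates of the stationary solutions
\[
H_{0,1}(x)=\frac{e^{\sqrt2x}}{\sqrt{1+e^{2\sqrt2x}}},\qquad H_{-1,0}(x)=-H_{0,1}(-x).
\]
We write $H=H_{0,1}$ and $F(s)=\sqrt2\,s(1-s^{2})$. Then $U=F^{2}/2$, $H'=F(H)$ and $\int_{\R}(H')^{2}\,dx=\frac{1}{2\sqrt2}$. Moreover, for $j\geq1$,
\begin{equation}\label{Hbounds}
0<H\leq\min\big(1,e^{\sqrt2x}\big),\qquad H'\cong\min\big(e^{\sqrt2x},e^{-2\sqrt2x}\big),\qquad |H^{(j)}|\lesssim_{j}H'\lesssim H .
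\end{equation}
For $|c|<1$ let $\gamma_{c}=(1-c^{2})^{-1/2}$. Two kinks with positions $\pm z$ and velocities $\pm c$ are described by the following value of $\vec\phi=(\phi,\partial_{t}\phi)$:
\[
\vec K_{c,z}(x)=
\begin{bmatrix}
H_{0,1}(\gamma_{c}(x-z))+H_{-1,0}(\gamma_{c}(x+z))\\[2pt]
-c\gamma_{c}H_{0,1}'(\gamma_{c}(x-z))+c\gamma_{c}H_{-1,0}'(\gamma_{c}(x+z))
\end{bmatrix}.
\]

\begin{definition}\label{defkk}
A solution $\phi$ of \eqref{nlw} is a \emph{traveling kink-kink with speed} $v\in(0,1)$ if there is $c>0$ such that $\enorm{\vec\phi(t)-\vec K_{v,vt}}\leq e^{-ct}$ for all sufficiently large $t$.
\end{definition}

Apart from the standard Cauchy theory, the only result that we use without proof is the following case of the existence and uniqueness theorem for multi-kinks. It concerns the limit $t\to+\infty$ at fixed $v$, and we need no information on its constants.

\begin{theorem}[Chen and Jendrej \cite{CJ}]\label{thmCJ}
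For each $v\in(0,1)$ there is exactly one traveling kink-kink with speed $v$.
\end{theorem}

We call this solution $\phi_{v}$. It is odd in $x$, since $-\phi_{v}(t,-x)$ also satisfies Definition \ref{defkk}. The collision problem is to describe $\phi_{v}$ as $t\to-\infty$. Thus time is read backwards, and ``after the collision'' refers to large negative $t$.

In a non-integrable equation a collision is expected to produce radiation. Martel and Merle \cite{MM} proved this for two solitons of nearly equal speeds of the quartic gKdV equation, with a defect bounded below by a power of the relative speed. For \eqref{nlw}, the simulations in \cite{GKL} indicate that slow kink-kink collisions are very nearly elastic. Moutinho \cite{M2,M3} proved that they are in fact elastic to all orders in $v$, and he later treated nonlinear Schr\"odinger equations by the same method \cite{M4}. We know of no other proof of his theorem. For the stability of a single kink see \cite{HPW,KMMV}, and for the dynamics of kinks with almost minimal energy see \cite{JKL,JL,M1}.

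\subsection{Main Results}
Our purpose is to give a short proof of the main theorem of \cite{M3}.

\begin{theorem}\label{main}
There is a continuous function $v_{f}:(0,1)\times\R\to(0,1)$ with the following property. Given $\theta\in(0,1)$ and an integer $k\geq2$, there is $\delta(\theta,k)\in(0,1)$ such that, for $0<v<\delta(\theta,k)$ and $T=\frac1v\big(\ln\frac1v\big)^{2-\theta}$, the following statements hold with a number $e_{v}$ satisfying $|e_{v}|<\ln\frac{8}{v^{2}}$.
\begin{enumerate}
\item[(i)] If $t\leq-T$, then $v_{f}=v_{f}(v,t)$ satisfies
\[
|v_{f}-v|<v^{k},\qquad \enorm{\vec\phi_{v}(t)-\vec K_{-v_{f},\,e_{v}-v_{f}t}}\leq v^{k}.
\]
\item[(ii)] If $-4T\leq t\leq-T$, then
\[
\enorm{\vec\phi_{v}(t)-\vec K_{-v,\,e_{v}-vt}}\leq v^{k}.
\]
\end{enumerate}
\end{theorem}

The proof gives slightly more. The shift $e_{v}$ does not depend on $k$ or $\theta$, statement (i) holds for all $t\leq-\frac{k+5}{v}\ln\frac1v$, and (ii) holds for all such $t$ with $|t|\leq v^{-2}$.

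As in \cite{M3}, the times after the collision are handled by an orbital stability theorem. We prove it in the following form.

\begin{theorem}\label{orbital}
There are absolute constants $C,\delta_{0}>0$ with the following property. Let $0<v\leq\frac12$, let $\phi$ be a solution of \eqref{nlw} that is odd in $x$, and suppose that for some $t_{0},z_{0}\in\R$
\[
\delta:=\enorm{\vec\phi(t_{0})-\vec K_{-v,z_{0}}}+e^{-z_{0}}\leq\delta_{0}.
\]
Then, for all $t\leq t_{0}$,
\[
\enorm{\vec\phi(t)-\vec K_{-v,z(t)}}\leq C\delta,\qquad |z(t)-z_{0}-v(t_{0}-t)|\leq C\delta\,(1+t_{0}-t).
\]
Here $z(t)$ is given by formula \eqref{position}, which involves only $v$ and $\phi(t)$.
\end{theorem}

\subsection{Notation}
We set $\enorm{(f_{1},f_{2})}=\norm{f_{1}}_{H^{1}_{x}}+\norm{f_{2}}_{L^{2}_{x}}$. The constants implicit in $\lesssim$, $\cong$ and $O(\cdot)$ may depend on the order $n$ of the approximation and on the number of derivatives taken. They never depend on $v$, $t$ or $y$.

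For $0<v\leq\frac12$ put $\gamma=\gamma_{v}$ and $\eps=\gamma v$, so that $\gamma^{2}=1+\eps^{2}$. A function $\phi$ solves \eqref{nlw} if and only if $\psi(t,x)=\phi(t,x/\gamma)$ solves
\begin{equation}\label{scaled}
\Lambda(\psi):=\psi_{tt}-(1+\eps^{2})\psi_{xx}+U'(\psi)=0 .
\end{equation}
We identify odd functions with their restrictions to $(0,\infty)$. This identification and the dilation change norms only by bounded factors. The symbols $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ refer to $L^{2}(0,\infty)$, and $X=H^{2}(0,\infty)\cap H^{1}_{0}(0,\infty)$.

The following objects depend on a position $y$, which we usually omit:
\begin{gather*}
A=H(x-y),\qquad B=H(-x-y),\qquad Q=A-B,\qquad Z=\partial_{y}Q,\\
V=U''(A),\qquad L=-\partial_{x}^{2}+V,\qquad q=e^{-2\sqrt2y}.
\end{gather*}
For $u\in H^{1}_{0}(0,\infty)$, the expression $\ip{Lu}{u}$ means $\int_{0}^{\infty}u_{x}^{2}+Vu^{2}\,dx$. Finally, we put $\vec Q^{\pm}_{y}=(Q,\pm\eps Z)$, so that
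\begin{equation}\label{KQ}
\vec K_{\pm v,z}(x/\gamma)=\vec Q^{\pm}_{\gamma z}(x).
\end{equation}

\subsection{Organization of the manuscript}
We keep the three steps of \cite{MM,M3}: approximate solution, energy estimate and orbital stability. The simplification lies in how each step is carried out.

In Section \ref{secpre} we construct approximate solutions of the form $\Phi(y(t),x)$, where $\dot y^{2}=\eps^{2}-w(y)$. The equation for $(\Phi,w)$ does not contain time, and its solvability condition is met by one integration. The resulting function is even in $t$, so its collision is exactly elastic. This replaces the construction of \cite{M2}, which uses expansions of the profiles in powers of $e^{\pm\sqrt2x}$, a time-dependent Lorentz factor, and a linearized equation of motion at each order. Our iteration is of the kind used for almost invariant slow manifolds of Hamiltonian systems, see \cite{GL,Mac}.

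In Section \ref{secenergy} we prove a linear energy estimate. Correcting the energy by a localized momentum is a known device, see \cite{MMT,JKL,CJ,M3}. We also add a small time-dependent mass term. The functional then controls the translation mode, and it grows at most like a power of $\eps|t|$. In Section \ref{seccollision} we integrate this estimate from $t=+\infty$ through the collision. As in \cite{CJ}, exponential decay compensates for the polynomial loss. This replaces both the modulation system of \cite{M3} and the quantitative version of Theorem \ref{thmCJ} proved there.

In Section \ref{secorbital} we prove Theorem \ref{orbital}. The monotone combination of energy and half-line momentum is taken from \cite{M3}. Instead of expanding it around modulated kinks, we write it exactly as a sum of squares, in the manner of Bogomolny \cite{Bog}. Theorem \ref{main} is deduced in Section \ref{secmain}.

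\section{Preliminaries}\label{secpre}

\subsection{Auxiliary estimates}
We measure the position of a kink by an explicit formula. Fix a nonnegative $\kappa\in C^{\infty}(\R)$ with compact support in $(0,1)$, normalized by $\int_{\R}e^{-x}\kappa(H(x))\,dx=1$. For $f\in H+H^{1}_{x}(\R)$ define
\[
\zeta[f]=-\ln\int_{\R}e^{-x}\kappa(f(x))\,dx .
\]
The integral is finite and positive, because $f$ is continuous with limits $0$ and $1$. We have $\zeta[H]=0$ and $\zeta[f(\cdot-a)]=\zeta[f]+a$.

\begin{lemma}\label{coercive}
The following statements hold with absolute constants.
\begin{enumerate}
\item[(a)] For any $y$, every $u\in H^{1}_{0}(0,\infty)$ can be written as $u=aH'(\cdot-y)+r$, with $a\in\R$ and $\norm{r}_{H^{1}_{x}(0,\infty)}^{2}\lesssim\ip{Lu}{u}$.
\item[(b)] If $f\in H+H^{1}_{x}(\R)$ and $\delta=\norm{f'-F(f)}_{L^{2}_{x}(\R)}$ is small enough, then
\[
\norm{f-H(\cdot-\zeta[f])}_{H^{1}_{x}(\R)}\lesssim\delta .
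\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\in H^{1}_{x}(\R)$ satisfy $r(0)=0$, and put $h=r'-F'(H)r$. Since $H''=F'(H)H'$,
\[
r(x)=\int_{0}^{x}\frac{H'(x)}{H'(s)}\,h(s)\,ds .
\]
By \eqref{Hbounds}, the kernel is $O(e^{-|x-s|})$ when $s$ lies between $0$ and $x$. Young's inequality and the identity $r'=h+F'(H)r$ give, uniformly over intervals $I\ni0$,
\begin{equation}\label{hardy}
\norm{r}_{L^{\infty}_{x}(I)}+\norm{r}_{H^{1}_{x}(I)}\lesssim\norm{r'-F'(H)r}_{L^{2}_{x}(I)} .
\end{equation}

(a) Extend $u$ by zero to $\R$, and translate so that the kink is centered at the origin. Choose $a$ so that $r=u-aH'$ vanishes there. As $U''=(F')^{2}+FF''$, an integration by parts gives
\[
\int_{\R}(u')^{2}+U''(H)u^{2}\,dx=\int_{\R}(u'-F'(H)u)^{2}\,dx=\int_{\R}(r'-F'(H)r)^{2}\,dx ,
\]
and \eqref{hardy} applies.

(b) After a translation, $r=f-H$ vanishes at the origin. We have
\[
r'-F'(H)r=f'-F(f)+O(r^{2}+|r|^{3}).
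\]
Let $N(s)$ be the left side of \eqref{hardy} for $I=[-s,s]$. Then $N$ is continuous, $N(0)=0$ and $N\lesssim\delta+N^{2}+N^{3}$. For small $\delta$ this forces $N(s)\lesssim\delta$ for all $s$. Consequently $\kappa(f)-\kappa(H)$ is $O(\delta)$ and is supported in a fixed bounded interval. Hence $|\zeta[f]|\lesssim\delta$, and (b) follows.
\end{proof}

The next lemma contains all that we need about the interaction of the two kinks. The force is computed as a boundary term, as in Manton's argument \cite{Man}.

\begin{lemma}\label{interaction}
Let $R_{0}=-Q_{xx}+U'(Q)$ and $\mu(y)=\norm{Z}^{2}$. For $y\geq1$ and $j\geq0$,
\begin{gather}
\norm{\partial_{y}^{j}R_{0}}+\norm{\partial_{y}^{j}(U''(Q)-V)}_{L^{\infty}_{x}(0,\infty)}+\norm{\partial_{y}^{j}(LZ)}\lesssim q,\label{int1}\\
\mu=\tfrac{1}{2\sqrt2}+O(q^{1/2}),\qquad \mu'=O(q^{1/2}),\qquad \ip{R_{0}}{Z}=-4q+O(q^{3/2}).\label{int2}
\end{gather}
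\end{lemma}

\begin{proof}
For $x>0$ we have $0<B\leq A\leq1$, and \eqref{Hbounds} gives
\[
AB\leq q,\qquad A^{2}B\leq qe^{-\sqrt2|x-y|},\qquad \norm{B}\lesssim q^{1/2},\qquad |\partial_{y}^{j}(A^{i}B^{l})|\lesssim A^{i}B^{l}.
\]
The function $R_{0}=U'(A-B)-U'(A)+U'(B)$ is a linear combination of monomials $A^{i}B^{l}$ with $l\geq1$ and $i+l\geq3$, each of which is at most $A^{2}B$. The function $U''(Q)-V$ is a linear combination of monomials with $l\geq1$ and $i+l\geq2$, each of which is at most $AB$. Together with the identity $LZ=\partial_{y}R_{0}-(U''(Q)-V)Z$, this proves \eqref{int1}.

Next,
\[
Z=-H'(x-y)+H'(-x-y)=-Q_{x}+2H'(-x-y),
\]
and $H'(-x-y)$ and its $y$-derivative are $O(q^{1/2})$ in $L^{2}(0,\infty)$. So $\mu-\int_{-y}^{\infty}(H')^{2}\,dx$ and its derivative are $O(q^{1/2})$, which proves the estimates for $\mu$. The last estimate follows from $\norm{R_{0}}\lesssim q$ and
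\[
\ip{R_{0}}{Q_{x}}=\Big[U(Q)-\tfrac12Q_{x}^{2}\Big]_{x=0}^{x=\infty}=2H'(-y)^{2}=4q+O(q^{2}).\qedhere
\]
\end{proof}

\subsection{Approximate solutions}
In this subsection $\eps$ is small and
\[
y\geq y_{\eps}:=\tfrac{1}{\sqrt2}\ln\tfrac1\eps,\qquad\text{that is,}\qquad q\leq\eps^{2}.
\]
For a Banach space $Y$ and a function $f$ of $y$, which may also depend on $\eps$, we write $f=\cO_{Y}(\eps^{m}q)$ if $f\in C^{\infty}([y_{\eps},\infty);Y)$ and $\norm{\partial_{y}^{j}f}_{Y}\lesssim_{j}\eps^{m}q$ for every $j\geq0$. This property is preserved by $\partial_{y}$ and by $\int_{y}^{\infty}$.

Let $\Phi=Q+g$ with $g=g(y)\in X$, and let $w=w(y)$ be real valued. If $y(t)$ satisfies
\begin{equation}\label{ode}
\dot y^{2}=\eps^{2}-w(y),\qquad \ddot y=-\tfrac12w'(y),
\end{equation}
then $\Lambda(\Phi(y(t)))$ is the value at $y=y(t)$ of
\[
\mathcal R(g,w)=(\eps^{2}-w)\Phi_{yy}-\tfrac12w'\Phi_{y}-(1+\eps^{2})\Phi_{xx}+U'(\Phi).
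\]
Since $Q_{yy}=Q_{xx}$, we have $\mathcal R(g,w)=R_{0}+\mathcal T(g,w)+\mathcal N(g,w)$, where
\begin{align*}
\mathcal T(g,w)&=Lg-wZ_{y}-\tfrac12w'Z,\\
\mathcal N(g,w)&=\eps^{2}(g_{yy}-g_{xx})-wg_{yy}-\tfrac12w'g_{y}+(U''(Q)-V)g+\sum_{i=2}^{5}\frac{U^{(i+1)}(Q)}{i!}\,g^{i}.
\end{align*}
We first invert the linear map $\mathcal T$ up to a small error.

\begin{lemma}\label{linear}
Let $R=\cO_{L^{2}}(\eps^{m}q)$, and define
\begin{equation}\label{omega}
\omega(y)=-\frac{2}{\mu(y)}\int_{y}^{\infty}\ip{R}{Z}\,dy' .
\end{equation}
Then $\omega=\cO_{\R}(\eps^{m}q)$, and there is $h=\cO_{X}(\eps^{m}q)$ such that $R+\mathcal T(h,\omega)=\cO_{L^{2}}(\eps^{m+2}q)$.
\end{lemma}

\begin{proof}
The function $Z$ and all its $y$-derivatives are bounded in $L^{2}$, and $\mu\cong1$. This gives the bound for $\omega$. Hence $f=R-\omega Z_{y}-\frac12\omega'Z$ is $\cO_{L^{2}}(\eps^{m}q)$, and
\[
\ip{f}{Z}=\ip{R}{Z}-\tfrac12(\omega\mu)'=0 .
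\]
Consider the operator $Mu=Lu+\ip{u}{Z}Z$. Since $|\ip{H'(\cdot-y)}{Z}|\cong1$, the coefficient in Lemma \ref{coercive}(a) satisfies $|a|\lesssim|\ip{u}{Z}|+\norm{r}$. Therefore $\norm{u}_{H^{1}_{x}}^{2}\lesssim\ip{Mu}{u}$ on $H^{1}_{0}(0,\infty)$. By the Lax--Milgram theorem and the identity $u_{xx}=Vu+\ip{u}{Z}Z-Mu$, the map $M:X\to L^{2}$ has a uniformly bounded inverse. All $y$-derivatives of $M$ are uniformly bounded. So are those of $M^{-1}$, because $\partial_{y}M^{-1}=-M^{-1}(\partial_{y}M)M^{-1}$.

Thus $h=-M^{-1}f$ is $\cO_{X}(\eps^{m}q)$, and $f+Lh=-\ip{h}{Z}Z$. Pairing this identity with $Z\in X$ gives $\ip{h}{LZ}=-\mu\ip{h}{Z}$. Consequently
\[
R+\mathcal T(h,\omega)=f+Lh=\mu^{-1}\ip{h}{LZ}Z,
\]
which is $\cO_{L^{2}}(\eps^{m+2}q)$ by \eqref{int1} and $q\leq\eps^{2}$.
\end{proof}

\begin{theorem}\label{approx}
Let $n\geq1$, and let $\eps$ be small enough in terms of $n$. There are a number $\sigma=y_{\eps}+O(1)$, a smooth function $y:\R\to[y_{\eps},\infty)$ and $g=\cO_{X}(q)$ such that $\varphi(t)=(Q+g)(y(t))$ has the following properties, where $q$ and $V$ are evaluated at $y(t)$:
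\begin{gather}
|\dot y|\leq\eps,\qquad |\ddot y|\lesssim q\lesssim\eps^{2}e^{-2\sqrt2\eps|t|},\label{app1}\\
\norm{\Lambda(\varphi)}\lesssim\eps^{2n}q,\qquad \norm{U''(\varphi)-V}_{L^{\infty}_{x}(0,\infty)}\lesssim q,\label{app2}\\
\enorm{\vec\varphi(t)-\vec Q^{\pm}_{\sigma+\eps|t|}}\lesssim e^{-\eps|t|}\qquad\text{for }\pm t\geq0.\label{app3}
\end{gather}
\end{theorem}

\begin{proof}
\textbf{Step 1.} (The profile.) We construct $g_{m}=\cO_{X}(q)$ and $w_{m}=\cO_{\R}(q)$ such that
\[
R_{m}:=\mathcal R(g_{m},w_{m})=\cO_{L^{2}}(\eps^{2m}q).
\]
By \eqref{int1} we can start from $g_{0}=0$, $w_{0}=0$. Given $(g_{m},w_{m})$, apply Lemma \ref{linear} to $R_{m}$, and set $g_{m+1}=g_{m}+h$ and $w_{m+1}=w_{m}+\omega$. Then
\[
R_{m+1}=\big[R_{m}+\mathcal T(h,\omega)\big]+\big[\mathcal N(g_{m}+h,w_{m}+\omega)-\mathcal N(g_{m},w_{m})\big].
\]
The first bracket is $\cO_{L^{2}}(\eps^{2m+2}q)$. Each term of the second contains $h$, $\omega$ or one of their derivatives, multiplied by $\eps^{2}$ or by a factor of size $\cO(q)$. Here we use \eqref{int1} and $X\subset L^{\infty}$. As $q\leq\eps^{2}$, the second bracket is also $\cO_{L^{2}}(\eps^{2m+2}q)$, and the induction is complete.

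Take $(g,w)=(g_{n},w_{n})$. We have $w=w_{1}+\cO_{\R}(\eps^{2}q)$, and $w_{1}$ is given by \eqref{omega} with $R=R_{0}$. Hence \eqref{int2} yields
\begin{equation}\label{wsize}
w=8q\,(1+O(\eps)),\qquad w'=-16\sqrt2\,q\,(1+O(\eps)).
\end{equation}

\textbf{Step 2.} (The trajectory.) By \eqref{wsize}, $w$ decreases from $w(y_{\eps})>\eps^{2}$ to $0$. So $w(y_{0})=\eps^{2}$ for a unique $y_{0}>y_{\eps}$, and $y_{0}=y_{\eps}+O(1)$. Let $y(t)$ solve $\ddot y=-\frac12w'(y)$ with $y(0)=y_{0}$ and $\dot y(0)=0$. This solution is even and convex, and it satisfies \eqref{ode}. In particular $y\geq y_{0}$, $|\dot y|\leq\eps$, and $y$ is global. Step 1 and \eqref{int1} now give \eqref{app2}.

For $0\leq t\leq1/\eps$ we have $y\leq y_{0}+1$, and so $\ddot y\gtrsim\eps^{2}$. By convexity, $\dot y\gtrsim\eps$ for $t\geq1/\eps$. Thus $q\lesssim\eps^{2}e^{-c\eps t}$ for $t\geq0$, with $c>0$ independent of $\eps$. It follows that, for $t\geq0$ and some $\sigma=y_{0}+O(1)$,
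\begin{equation}\label{traj}
0\leq\eps-\dot y=\frac{w(y)}{\eps+\dot y}\lesssim\eps e^{-c\eps t},\qquad y(t)=\sigma+\eps t+O(e^{-c\eps t}).
\end{equation}
The second estimate shows that $q\lesssim\eps^{2}e^{-2\sqrt2\eps t}$, so we may take $c=2\sqrt2$. Since $y$ is even, this proves \eqref{app1}. Finally, \eqref{app3} follows from \eqref{traj}, because $\vec\varphi=(Q+g,\,\dot y(Z+g_{y}))$.
\end{proof}

We will use these approximate solutions to prove the following description of the collision.

\begin{theorem}\label{collision}
Let $n\geq2$, let $v$ be small enough in terms of $n$, and put $t_{n}=-\frac nv\ln\frac1v$. There is a time $\tau$, with $v\tau=\frac{1}{\sqrt2}\ln\frac1v+O(1)$, such that
\begin{align}
\enorm{\vec\phi_{v}(t)-\vec K_{v,vt}}&\lesssim e^{-v(t-\tau)}\qquad\text{for all }t\geq\tau,\label{before}\\
\enorm{\vec\phi_{v}(t_{n})-\vec K_{-v,\,2v\tau-vt_{n}}}&\lesssim v^{n}.\label{after}
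\end{align}
\end{theorem}

\section{Energy Estimate Method}\label{secenergy}
Let $y(t)$ be the function of Theorem \ref{approx}. In this section and the next, $A$, $V$, $L$ and $q$ are evaluated at $y(t)$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\frac12,\infty)$, and put
\[
\ell(t)=\sqrt{1+\eps^{2}t^{2}},\qquad \rho(t)=\frac{\eps}{\ell(t)},\qquad b(t,x)=\dot y(t)\,\chi\Big(\frac{x}{\ell(t)}\Big).
\]
From these definitions and \eqref{app1},
\begin{equation}\label{weights}
|b|\leq\eps,\qquad |\dot\ell|\leq\eps,\qquad |\dot\rho|\leq\rho^{2},\qquad q\lesssim\eps^{2}e^{-2\sqrt2\ell}\lesssim\eps^{-1}\rho^{3}\leq\rho^{2}.
\end{equation}

\begin{theorem}\label{energy}
Let $f\in C(\R;L^{2}(0,\infty))$, and let $u\in C(\R;H^{1}_{0}(0,\infty))\cap C^{1}(\R;L^{2}(0,\infty))$ solve $u_{tt}-\gamma^{2}u_{xx}+Vu=f$. Then the function
\[
\cE(t)=\int_{0}^{\infty}u_{t}^{2}+\gamma^{2}u_{x}^{2}+(V+\rho^{2})u^{2}+2b\,u_{t}u_{x}\,dx
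\]
is of class $C^{1}$, and
\[
\rho^{2}\enorm{\vec u}^{2}\lesssim\cE\lesssim\enorm{\vec u}^{2},\qquad |\dot\cE|\lesssim\rho\,\cE+\norm{f}\sqrt{\cE}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} (Coercivity.) The upper bound for $\cE$ is clear. Let $p=u_{t}+bu_{x}$. Since $\gamma^{2}-b^{2}\geq1$, completing the square gives
\[
\cE\geq\norm{p}^{2}+\ip{Lu}{u}+\rho^{2}\norm{u}^{2}.
\]
Write $u=aH'(\cdot-y)+r$ as in Lemma \ref{coercive}(a). Then $\norm{r}_{H^{1}_{x}}\lesssim\sqrt\cE$ and $|a|\lesssim\norm{u}+\norm{r}\lesssim\rho^{-1}\sqrt\cE$. As $u_{t}=p-bu_{x}$ and $\rho\leq\eps$, we obtain
\begin{equation}\label{global}
\norm{p}\leq\sqrt\cE,\qquad \norm{u}_{H^{1}_{x}}\lesssim\rho^{-1}\sqrt\cE,\qquad \norm{u_{t}}\lesssim\eps\rho^{-1}\sqrt\cE .
\end{equation}
This proves the lower bound.

On the interval $J=[0,\ell/2]$ the factor $\rho^{-1}$ is not lost, because the translation mode is small there. Indeed, \eqref{Hbounds} and \eqref{weights} give
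\begin{equation}\label{tail}
\norm{A}_{L^{\infty}_{x}(J)}+\norm{H'(\cdot-y)}_{H^{1}_{x}(J)}\lesssim e^{\ell/\sqrt2}q^{1/2}\lesssim\eps e^{-\ell/\sqrt2}\lesssim\rho ,
\end{equation}
and therefore
\begin{equation}\label{local}
\int_{J}u^{2}+u_{x}^{2}+u_{t}^{2}\,dx\lesssim\cE .
\end{equation}

\textbf{Step 2.} (The derivative.) Write the equation as $u_{tt}-\gamma^{2}u_{xx}+(V+\rho^{2})u=f+\rho^{2}u$, multiply it by $2p$, and integrate by parts. There are no boundary terms, since $u_{t}$ and $b$ vanish at $x=0$. Using $V_{t}=-\dot yV_{x}$ and $b_{t}=\ddot y\,\chi(x/\ell)-(x\dot\ell/\ell)\,b_{x}$, we find
\begin{align*}
\dot\cE={}&2\ip{f}{p}+2\rho^{2}\ip{u}{p}+2\rho\dot\rho\norm{u}^{2}+2\ddot y\int_{0}^{\infty}\chi(x/\ell)\,u_{t}u_{x}\,dx\\
&+\int_{0}^{\infty}(b-\dot y)V_{x}\,u^{2}\,dx-\int_{0}^{\infty}b_{x}\Big[u_{t}^{2}+\gamma^{2}u_{x}^{2}-(V+\rho^{2})u^{2}+\frac{2x\dot\ell}{\ell}\,u_{t}u_{x}\Big]dx .
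\end{align*}
At the stated regularity, this identity is justified by mollifying the odd extension of $u$ in $x$.

By \eqref{weights}, \eqref{global} and $|\ddot y|\lesssim q$, the first line is bounded by a constant times
\[
\norm{f}\sqrt\cE+\rho\,\cE+q\eps\rho^{-2}\cE\lesssim\norm{f}\sqrt\cE+\rho\,\cE .
\]
In the second line both integrands vanish outside $J$. On $J$ we have $|b_{x}|\lesssim\rho$ and, by \eqref{tail}, $|V_{x}|\lesssim A\lesssim\rho$. So the second line is $O(\rho\,\cE)$ by \eqref{local}.
\end{proof}

\section{Proof of Theorem \ref{collision}}\label{seccollision}
Take $\varphi$ and $\sigma$ from Theorem \ref{approx}, and let $\tau=\sigma/\eps$. Then $v\tau=\sigma/\gamma=\frac{1}{\sqrt2}\ln\frac1v+O(1)$. Define
\[
u(t,x)=\phi_{v}(t+\tau,x/\gamma)-\varphi(t,x),\qquad t_{*}=t_{n}-\tau .
\]
Since $\phi_{v}$ is odd, $u$ satisfies the hypotheses of Theorem \ref{energy} with
\[
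f=-\Lambda(\varphi)-\big[U'(\varphi+u)-U'(\varphi)-Vu\big].
\]
By Definition \ref{defkk}, \eqref{KQ} and \eqref{app3}, the norm $\enorm{\vec u(t)}$ decays exponentially as $t\to+\infty$, at a rate that may depend on $v$. Hence there is a smallest $S\geq t_{*}$ such that
\begin{equation}\label{boot}
\enorm{\vec u(t)}\leq\rho(t)^{2}\qquad\text{for all }t\geq S .
\end{equation}

For $t\geq S$, the estimates \eqref{app2}, \eqref{weights} and \eqref{boot} give
\[
\norm{f}\lesssim\eps^{2n}q+\big(q+\norm{u}_{L^{\infty}_{x}}\big)\norm{u}\lesssim\eps^{2n}q+\rho\sqrt\cE .
\]
By Theorem \ref{energy}, there is $\beta>0$, depending only on $n$, such that
\[
|\dot\cE|\leq2\beta\rho\,\cE+2\beta\eps^{2n}q\sqrt\cE\qquad\text{on }[S,\infty).
\]
For $t\leq s$ we have $\int_{t}^{s}\rho=\operatorname{arsinh}(\eps s)-\operatorname{arsinh}(\eps t)\leq\ln\big(4\ell(t)\ell(s)\big)$. Gronwall's lemma therefore yields, for $S\leq t\leq t'$,
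\[
\sqrt{\cE(t)}\lesssim\ell(t)^{\beta}\Big[\ell(t')^{\beta}\sqrt{\cE(t')}+\eps^{2n}\int_{t}^{t'}\ell(s)^{\beta}q(y(s))\,ds\Big].
\]
Let $t'\to+\infty$ with $v$ fixed. The first term in the bracket tends to zero, because $\cE$ decays exponentially. By \eqref{app1}, the integral is $O(\eps e^{-2\eps t_{+}})$, where $t_{+}=\max(t,0)$. Hence, for $t\geq S$,
\[
\enorm{\vec u(t)}\lesssim\rho^{-1}\sqrt\cE\lesssim\eps^{2n-2}\,\ell^{\beta+3}e^{-2\eps t_{+}}\rho^{2}.
\]
Since $\eps|t_{*}|\lesssim\ln\frac1\eps$, we have $\ell^{\beta+3}e^{-\eps t_{+}}\lesssim(\ln\frac1\eps)^{\beta+3}$ for all $t\geq t_{*}$. So, if $\eps$ is small,
\begin{equation}\label{improved}
\enorm{\vec u(t)}\leq\eps^{2n-3}e^{-\eps t_{+}}\rho(t)^{2}\leq\eps^{2n-1}e^{-\eps t_{+}}\qquad\text{for all }t\geq S .
\end{equation}
As $n\geq2$, this strictly improves \eqref{boot}, and $S=t_{*}$ by continuity.

Now combine \eqref{improved} with \eqref{app3} and \eqref{KQ}. For $t\geq0$ we have $\sigma+\eps t=\gamma v(t+\tau)$, and we obtain \eqref{before}. For $t=t_{*}$ we have $\sigma+\eps|t_{*}|=\gamma(2v\tau-vt_{n})$ and $e^{-\eps|t_{*}|}\leq v^{n}$, and we obtain \eqref{after}.\qed

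\section{Proof of Theorem \ref{orbital}}\label{secorbital}
\textbf{Step 1.} (A monotone sum of squares.) The function $\psi(t,x)=\phi(t,x/\gamma)$ solves \eqref{scaled}, with $\psi(t,0)=0$ and $\psi(t,+\infty)=1$. Put
\[
D(t)=\norm{\psi_{t}-\eps\psi_{x}}^{2}+\norm{\psi_{x}-F(\psi)}^{2}.
\]
Expanding the squares, we get
\[
D=\int_{0}^{\infty}\psi_{t}^{2}+\gamma^{2}\psi_{x}^{2}+2U(\psi)\,dx-2\eps\int_{0}^{\infty}\psi_{t}\psi_{x}\,dx-2\int_{0}^{1}F(s)\,ds .
\]
By oddness, the first integral is the conserved energy of \eqref{scaled}. If $\psi_{t}$ and $\psi_{x}$ belong to $H^{1}_{x}$, a property preserved by the flow, then
\[
\dot D=-\eps\int_{0}^{\infty}\partial_{x}\big(\psi_{t}^{2}+\gamma^{2}\psi_{x}^{2}-2U(\psi)\big)\,dx=\eps\gamma^{2}\psi_{x}(t,0)^{2}\geq0 .
\]
By density and continuous dependence on the data, $D$ is nondecreasing in general.

Both squares vanish on the pair $(H,\eps H')(\cdot-\gamma z_{0})$. By the hypothesis, \eqref{KQ} and \eqref{Hbounds}, $\vec\psi(t_{0})$ is within $O(\delta)$ of this pair on $(0,\infty)$. Therefore
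\begin{equation}\label{Dsmall}
D(t)\leq D(t_{0})\lesssim\delta^{2}\qquad\text{for all }t\leq t_{0}.
\end{equation}

\textbf{Step 2.} (The shape.) Let $\psi^{+}$ equal $\psi$ for $x>0$ and $0$ for $x\leq0$. Then $\psi^{+}(t)\in H+H^{1}_{x}(\R)$, and we define
\begin{equation}\label{position}
z(t)=\frac{\zeta[\psi^{+}(t)]}{\gamma}=-\frac1\gamma\ln\int_{0}^{\infty}e^{-x}\kappa\big(\phi(t,x/\gamma)\big)\,dx .
\end{equation}
For $t\leq t_{0}$, both $\psi^{+}_{x}-F(\psi^{+})$ and $\psi^{+}_{t}-\eps\psi^{+}_{x}$ are $O(\delta)$ in $L^{2}_{x}(\R)$ by \eqref{Dsmall}. Lemma \ref{coercive}(b) then gives, on the whole line,
\begin{equation}\label{shape}
\enorm{\vec\psi^{+}(t)-(H,\eps H')(\cdot-\gamma z(t))}\lesssim\delta .
\end{equation}
Since $\psi(t,x)=\psi^{+}(t,x)-\psi^{+}(t,-x)$, it follows that $\vec\psi(t)$ is within $O(\delta)$ of $\vec Q^{-}_{\gamma z(t)}$. By \eqref{KQ}, this is the first estimate of the theorem.

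\textbf{Step 3.} (The position.) We use the elementary inequality
\begin{equation}\label{translates}
\norm{H(\cdot-a)-H(\cdot-a')}_{L^{2}_{x}(\R)}\gtrsim\min(1,|a-a'|).
\end{equation}
Together with \eqref{shape} and the hypothesis, it shows that $|z(t_{0})-z_{0}|\lesssim\delta$. Next, by \eqref{Dsmall}, the function $\psi^{+}(t,x-\eps t)$ has a time derivative of size $O(\delta)$ in $L^{2}_{x}(\R)$. By \eqref{shape}, this function is within $O(\delta)$ of $H\big(x-\gamma(z(t)+vt)\big)$. So \eqref{translates} shows that $z(t)+vt$ varies by $O(\delta)$ on each interval of length one in $(-\infty,t_{0}]$. Summing over such intervals proves the second estimate.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}
Let $z_{v}(t)$ be the function \eqref{position} for $\phi=\phi_{v}$.

\textbf{Step 1.} (Continuity in $v$.) By \eqref{before} with $n=2$, there are $C>0$ and $v_{0}\in(0,\frac12)$ such that
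\begin{equation}\label{uniform}
\enorm{\vec\phi_{v}(t)-\vec K_{v,vt}}\leq Cv^{-1}e^{-vt}\qquad\text{for }0<v<v_{0}\text{ and }t>\tfrac1v\ln\tfrac1v .
\end{equation}
Let $v_{j}\to v\in(0,v_{0})$. The energies $E(\phi_{v_{j}})=\gamma_{v_{j}}/\sqrt2$ are bounded, so the functions $\phi_{v_{j}}$ are uniformly bounded and equicontinuous on $\R^{2}$. Any locally uniform limit of a subsequence is a weak solution of \eqref{nlw} with bounded energy, and hence a strong solution by Duhamel's formula. It satisfies \eqref{uniform} by weak lower semicontinuity, so it equals $\phi_{v}$ by Theorem \ref{thmCJ}. Thus $\phi_{v_{j}}\to\phi_{v}$ locally uniformly. By dominated convergence in \eqref{position}, $z_{v}(t)$ is continuous in $(v,t)\in(0,v_{0})\times\R$.

\textbf{Step 2.} (Definition of $e_{v}$ and $v_{f}$.) For $0<v<v_{0}$ put
\[
e_{v}=z_{v}(-v^{-2})-v^{-1},\qquad \lambda(v,t)=\frac{z_{v}(t)-e_{v}}{\max(1,|t|)},\qquad \eta_{v}=\tfrac12\min(v,v_{0}-v),
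\]
and let $v_{f}(v,t)$ be the point of $[v-\eta_{v},v+\eta_{v}]$ closest to $\lambda(v,t)$. For $v\geq v_{0}$ put $v_{f}(v,t)=v$. The function $v_{f}:(0,1)\times\R\to(0,1)$ is continuous, and it does not depend on $k$ or $\theta$.

\textbf{Step 3.} (The estimates.) Let $n=k+5$ and let $v$ be small, so that in particular $-v^{-2}\leq t_{n}\leq-1$. By \eqref{after}, Theorem \ref{orbital} applies with $t_{0}=t_{n}$, $z_{0}=2v\tau-vt_{n}\geq n\ln\frac1v$ and $\delta\lesssim v^{n}$. Hence, for all $t\leq t_{n}$,
\begin{equation}\label{final}
\enorm{\vec\phi_{v}(t)-\vec K_{-v,z_{v}(t)}}\lesssim v^{n},\qquad |z_{v}(t)+vt-2v\tau|\lesssim v^{n}|t| .
\end{equation}
Taking $t=-v^{-2}$, we find $|e_{v}-2v\tau|\lesssim v^{n-2}$. Thus $e_{v}=\sqrt2\ln\frac1v+O(1)$, which gives $|e_{v}|<\ln\frac{8}{v^{2}}$ for small $v$. It also follows that
\begin{equation}\label{drift}
|z_{v}(t)-(e_{v}-vt)|\lesssim v^{n-2}|t|\qquad\text{for all }t\leq t_{n}.
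\end{equation}
For these times $|\lambda-v|\lesssim v^{n-2}$. Therefore $v_{f}=\lambda$, that is, $z_{v}(t)=e_{v}-v_{f}t$.

For $|c|,|c'|\leq\frac12$ we have $\enorm{\vec K_{c,z}-\vec K_{c',z'}}\lesssim|c-c'|+|z-z'|$. So \eqref{final} and \eqref{drift} imply
\begin{align*}
|v_{f}-v|+\enorm{\vec\phi_{v}(t)-\vec K_{-v_{f},\,e_{v}-v_{f}t}}&\lesssim v^{n-2}=v^{k+3}&&\text{for }t\leq t_{n},\\
\enorm{\vec\phi_{v}(t)-\vec K_{-v,\,e_{v}-vt}}&\lesssim v^{n-4}=v^{k+1}&&\text{for }-v^{-2}\leq t\leq t_{n}.
\end{align*}
If $v$ is small enough in terms of $k$ and $\theta$, then both left sides are less than $v^{k}$, and $-v^{-2}\leq-4T<-T\leq t_{n}$. This proves (i) and (ii).\qed

\end{document}
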